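\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Jb}{\overline{J}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Generalized Jacobians of arbitrary spectral curves and the
singular fibres of completely integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix integers $r\ge 2$, $d\ge 1$ and a complex $r\times r$ matrix $J$, and
write $M^J$ for the affine space of matrix polynomials
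\[
A(x)=Jx^d+A_{d-1}x^{d-1}+\dots+A_0 .
\]
The Lax equations
\begin{equation}\label{lax}
\frac{d}{dt}A(x)=\Big[\frac{A^k(a)}{x-a},A(x)\Big],
\qquad k\in\mathbb{N},\ a\in\C,
\end{equation}
preserve each of the isospectral schemes
\[
M_P^J=\{A\in M^J:\ \det(y-A(x))=P(x,y)\},
\]
whose equations are obtained by comparing coefficients. Suppose that $J$
is \emph{regular}, meaning that its eigenspaces are one-dimensional. Then
(\ref{lax}) is a completely integrable system with $g=d\binom r2$ degrees
of freedom, and the $M_P^J$ are its fibres. Gavrilov \cite{Gav}, refining
\cite{AHH,B90}, described the fibres for which the spectral curve
$X=\{P=0\}$ is smooth. Such a fibre is a Zariski open subset of the
generalized Jacobian $J(X')$, where $X'$ is the curve $X$ with its divisor
at infinity pinched to a point.

The aim of this article is to describe \emph{all} the fibres. The curve
$X$ may have arbitrary singularities, and may be reducible or non-reduced.
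Theorem \ref{strata} decomposes $M_P^J$ into Zariski open subsets of
generalized Jacobians, one for each $J(X')$-orbit of semistable framed
sheaves on $X$. If $X$ is reduced, this holds for non-regular $J$ as well.
Theorem \ref{components} gives the irreducible components and their
multiplicities. Let $P=P_1^{m_1}\cdots P_n^{m_n}$, where the $P_j$ are
distinct, irreducible, and monic of degree $r_j$ in $y$. The components of
$M_P^J$ then correspond one-to-one to the families of integers
$s_{j1}\le\dots\le s_{jm_j}$ $(1\le j\le n)$ of total sum $g$ such that
\begin{equation}\label{landau}
\sum_{j=1}^n\sum_{i=1}^{l_j}s_{ji}\ \ge\
d\binom{l_1r_1+\dots+l_nr_n}{2}
\qquad\text{whenever } 0\le l_j\le m_j .
\end{equation}
The component attached to $s$ has multiplicity
\begin{equation}\label{mult}
\mu(s)=\prod_{j=1}^n\ \prod_{i=1}^{m_j-1}
\binom{m_j}{i}^{s_{j,i+1}-s_{ji}} .
\end{equation}
In section \ref{integrable} we show that the flows (\ref{lax}) are linear
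on every piece of the decomposition. We also extend the classification of
components to matrix polynomials whose leading term is not fixed.

The closest earlier work is that of Izosimov \cite{Iz}. For nodal curves,
and $J$ with distinct eigenvalues, he announced a stratification of
$M_P^J$ by open subsets of generalized Jacobians, governed by the zonotope
of the dual graph. Vivolo \cite{Vi} treated leading terms with multiple
eigenvalues, under conditions on the next coefficient. A singular fibre of
the Mumford system ($r=2$) is described in \cite{IVY}. For $d=1$ the fibres
were known to be equidimensional \cite{CM,Mo} and their singular points
were known \cite{Bol}. For the number of their components there were lower
bounds, and a recursion in terms of undetermined ``exotic'' components
\cite{CM,CR}.

More is known about the projective fibres of the Hitchin map. See
\cite{MMP} for reduced spectral curves and \cite{BF,HH,Se} for nilpotent
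cones. Products of binomial coefficients like (\ref{mult}) were found there
by Hausel and Hitchin \cite{HH}, and a connection between Higgs bundles
and tournaments has been announced by Hausel and Mauri \cite{HM}. A matrix
polynomial, however, is a Higgs field on the \emph{trivial} bundle. One
must therefore decide which orbits, and which components, are not
contained in the theta locus. For line bundles on nodal curves this goes
back to Beauville \cite{B77}, see also \cite{Ch}. Our contribution is to
settle it for every spectral curve. We use Luan's list \cite{Lu} of the
components of the Hilbert scheme of a non-reduced plane curve, which Bai
and Fang \cite{BF} have applied to nilpotent cones.

Section \ref{examples} contains two applications. The irreducible
components of the nilpotent bicone of $\mathfrak{sl}_r$ are indexed by the
score sequences of tournaments with $r$ players. The components of every
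fibre of every Mishchenko--Fomenko system on $\mathfrak{sl}_r$ are
determined, and the exotic ones are identified. To our knowledge neither
classification was known.

\section{Spectral curves and their Jacobians}\label{general}

Give $x$ weight $1$ and $y$ weight $d$. A polynomial $P(x,y)$ is
\emph{spectral} if it is monic of degree $r$ in $y$ and has weight $dr$.
When $J$ is given, we always assume that the part of top weight of $P$ is
$\det(y-Jx^d)$, since otherwise $M^J_P$ is empty. A monic factor $Q$ of
$P$, of degree $\rho$ in $y$, has weight $d\rho$. We keep the notation
$P=\prod P_j^{m_j}$ and $g=d\binom r2$.

The \emph{spectral curve} $X$ is the divisor $P=0$, with its scheme
structure, in the total space of $\OO_{\PP^1}(d)$. We write $X_j$ for the
reduced component $P_j=0$, and put $X_0=X\cap\C^2$. The projection
$\pi:X\to\PP^1$ is finite and flat, and
\begin{equation}\label{push}
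\pi_*\OO_X=\bigoplus_{k=0}^{r-1}y^k\,\OO_{\PP^1}(-kd).
\end{equation}
In particular $H^0(X,\OO_X)=\C$. Put $F(k)=F\otimes\pi^*\OO(k)$, and
trivialize $\OO(1)$ near $\infty$ by $x$. The \emph{modulus} is the divisor
$\mm=\pi^*(\infty)$. The function $\eta=y/x^d$ is regular near $\mm$, and
$\OO_\mm=\C[\eta]/(\det(\eta-J))$.

As in \cite{Gav}, let $X'$ be the curve whose functions are the functions
on $X$ that are constant on $\mm$. It has a single point $\infty$ over
$\infty\in\PP^1$, and the direct image of its structure sheaf on $\PP^1$ is
\begin{equation}\label{pushprime}
\OO_{\PP^1}\oplus\bigoplus_{k=1}^{r-1}y^k\,\OO_{\PP^1}(-kd-1).
\end{equation}
For a projective curve $Y$, let $J(Y)$ be the identity component of its
Picard scheme. This is a smooth commutative algebraic group with Lie
algebra $H^1(Y,\OO_Y)$. For $Y=X$ or $X'$ there is a Poincar\'e bundle on
$Y\times J(Y)$ \cite[Ch.~8]{BLR}. By (\ref{pushprime}) we have
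$\dim J(X')=g$, and comparison of the sheaves of units gives
\[
1\to G\to J(X')\stackrel{\phi}{\to}J(X)\to 0,\qquad G=\OO_\mm^*/\C^* .
\]
If $J$ is regular, then $\eta\mapsto J$ identifies $G$ with the centralizer
of $J$ in $\PP\GL_r(\C)$.

\begin{definition}[framed sheaf]
A framed sheaf is a coherent sheaf $F$ on $X$, together with a linear
isomorphism $\tau:F|_\mm\to\C^r$ that carries $\eta$ to $J$. We require
that $F$ be invertible outside a finite set, have no non-zero subsheaf of
finite support, and satisfy $\chi(F)=0$. The set of isomorphism classes of
framed sheaves is denoted by $\Jb(X')$, and the subset where
$H^0(X,F)\ne0$ by $\Theta'$.
\end{definition}

Multiplying $\tau$ by a scalar does not change the isomorphism class. For
$L\in J(X')$ we have $(F\otimes L)|_\mm=F|_\mm\otimes L|_\infty$, so
$J(X')$ acts on $\Jb(X')$ by tensor product.

For $A\in M_P^J$ let $F_A$ be the sheaf on $X$ with
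$\pi_*F_A=\OO(-1)^r$, on which $y$ acts by $A(x)$. It has an obvious
isomorphism $\tau$. By Nakayama's lemma, $F_A$ is invertible along
$\pi^{-1}(a)$ if and only if $A(a)$ is regular, where $A(\infty)=J$. If $J$
is regular or $P$ is square-free, then $A(a)$ is regular for general $a$,
and so $F_A$ is a framed sheaf.

\begin{definition}[semistable sheaf]
For a monic factor $Q$ of $P$, let $F^Q\subset F$ be the subsheaf killed by
$Q$. A framed sheaf is semistable if $\chi(F^Q)\le0$ for every such $Q$.
\end{definition}

We have $(F\otimes L)^Q=F^Q\otimes L$, and $\chi(F^Q\otimes L)$ is constant
on the connected group $J(X')$. Semistability is thus a property of
orbits.

The sheaf $\mathcal{E}nd(F)$ is commutative, because an endomorphism that
vanishes outside a finite set is zero. Let
$\mathcal{E}_F\subset\pi_*\mathcal{E}nd(F)$ consist of the endomorphisms
that act on $F|_\mm$ by scalars, and put
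$X'_F=\Spec_{\PP^1}\mathcal{E}_F$. The natural map $X'_F\to X'$ is finite,
and is an isomorphism outside a finite set. If $F$ is invertible, then
$X'_F=X'$.

\begin{definition}[score sequence]
A score sequence of $P$ is a family of integers
$s_{j1}\le\dots\le s_{jm_j}$, $1\le j\le n$, of total sum $g$, which
satisfies (\ref{landau}). We put $s_{j0}=0$.
\end{definition}

By (\ref{landau}) the $s_{ji}$ are non-negative. If $d=1$ and $P=y^r$, then
(\ref{landau}) is Landau's condition \cite{La} for $s$ to be the ordered
list of scores in a tournament with $r$ players.

Our main results are the next two theorems.

\begin{theorem}\label{strata}
Suppose that $J$ is regular or that $P$ is square-free.
\begin{itemize}
\item[(i)] The map $A\mapsto F_A$ is a bijection from $M_P^J$ onto
$\Jb(X')-\Theta'$. If $J$ is regular, it carries conjugation by $G$ to the
action of $G\subset J(X')$.
\item[(ii)] The orbit $J(X')\cdot F$ meets $\Jb(X')-\Theta'$ if and only if
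$F$ is semistable.
\item[(iii)] For semistable $F$, the set
$S_F=\{A:\ F_A\in J(X')\cdot F\}$ is a locally closed subvariety of
$M_P^J$. It is isomorphic to a dense Zariski open subset of the
generalized Jacobian $J(X'_F)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{components}
Suppose that $J$ is regular. The polynomial $P$ is arbitrary.
\begin{itemize}
\item[(i)] $M_P^J$ is a non-empty complete intersection of dimension $g$.
Its irreducible components $C_s$ correspond one-to-one to the score
sequences $s$ of $P$. For general $A\in C_s$, and $Q=\prod P_j^{l_j}$ of
degree $\rho$ in $y$,
\begin{equation}\label{label}
\chi(F_A^Q)=d\binom\rho2-\sum_{j}\sum_{i=1}^{l_j}s_{ji}.
\end{equation}
\item[(ii)] The multiplicity of $C_s$ is $\mu(s)$. The variety $C_s$ is
birational to
\[
\prod_{j=1}^n\ \prod_{i=0}^{m_j-1}
\Sym^{s_{j,i+1}-s_{ji}}\big(X_j\times\C^{m_j-i-1}\big).
\]
\item[(iii)] The scheme $M_P^J$ is smooth at $A$ if and only if $F_A$ is
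invertible. Its smooth locus is a disjoint union of dense Zariski open
subsets of $J(X')$, one for each score sequence with
$s_{j1}=\dots=s_{jm_j}$ for all $j$.
\end{itemize}
\end{theorem}

If $X$ is smooth, the framed sheaves are invertible and form one orbit,
and $\Theta'$ is the inverse image of the theta divisor of $X$. In that
case we recover the main theorem of \cite{Gav}, including the
identification of the two principal $G$-bundles.

\paragraph{Proof of Theorem \ref{strata}}
Part (i) is the argument of Beauville \cite{B90}. Let
$(F,\tau)\notin\Theta'$. Then $\pi_*F$ is a vector bundle of rank $r$
without cohomology, so it is isomorphic to $\OO(-1)^r$. Exactly one such
isomorphism induces $\tau$ at $\infty$. It turns multiplication by $y$ into
a matrix $A\in M^J$. Over a dense open subset of $\PP^1$ we have
$F\cong\OO_X$, so the characteristic polynomial of $A$ is $P$. This
construction is inverse to $A\mapsto F_A$. The element of $G$ given by a
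unit $\gamma(\eta)$ is a line bundle on $X'$ which is trivial on $X$, and
whose fibre at $\infty$ is spanned by $\gamma(\eta)$. It replaces $\tau$ by
$\gamma(J)^{-1}\tau$, and hence $A$ by $\gamma(J)^{-1}A\gamma(J)$. This
proves (i).

The pairs $(L,A)$ with $H^0(F_A\otimes L)=0$ form an open subset of
$J(X')\times M_P^J$. On this set define $L\cdot A$ by
$F_{L\cdot A}=F_A\otimes L$. By cohomology and base change the construction
above works in families, so $(L,A)\mapsto L\cdot A$ is a morphism.

Since $\phi$ is surjective, (ii) follows from the next proposition. Its
proof uses the first order deformation argument of generic vanishing
theory, cf.\ \cite{GL,Ra}, together with the fact that $F$ has only
finitely many saturated subsheaves.

\begin{proposition}\label{vanishing}
If $F$ is a framed sheaf and $L\in J(X)$ is general, then
\[
h^0(X,F\otimes L)=\max_Q\chi(F^Q),
\]
where $Q$ runs over the monic factors of $P$, including $1$ and $P$.
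\end{proposition}

\noindent\emph{Proof.}
For all $L$ and $Q$ we have
$h^0(F\otimes L)\ge h^0(F^Q\otimes L)\ge\chi(F^Q)$. Each of the finitely
many functions $L\mapsto h^0(F^Q\otimes L)$ takes its minimum on a dense
open subset of $J(X)$. After twisting $F$, we may assume that they all take
their minimum at $L=\OO_X$. It remains to find $Q$ with
$h^0(F)=\chi(F^Q)$.

Let $E_0\subset F$ be the subsheaf generated by the global sections. The
stalk of $F$ at the generic point of $X_j$ is the quotient of a discrete
valuation ring, with uniformizer $P_j$, by $P_j^{m_j}$. The stalk of $E_0$
there is therefore the kernel of some power $P_j^{l_j}$. Put
$Q=\prod P_j^{l_j}$ and $E=F^Q$. The sheaf $QE_0$ has finite support, so it
is zero. Thus $E_0\subset E$, the quotient $E/E_0$ has finite support, and
$H^0(E)=H^0(F)$.

The function $h^0(E\otimes L)$ is constant near the origin of the smooth
variety $J(X)$. By Grauert's theorem \cite[III.12.9]{Ha}, every section of
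$E$ extends to the sheaves $E\otimes L$ over a neighbourhood of the origin.
The obstruction to extending a section to first order, in the direction
$\xi\in H^1(\OO_X)$, is its cup product with $\xi$. Hence the map
\[
H^0(E)\otimes H^1(\OO_X)\longrightarrow H^1(E)
\]
is zero. This map is induced on $H^1$ by the evaluation
$H^0(E)\otimes\OO_X\to E$, whose cokernel $E/E_0$ has finite support. As
$X$ is a curve, the map is surjective. So $H^1(E)=0$, and
$h^0(F)=h^0(E)=\chi(E)$. $\Box$

\medskip
We now prove (iii). The pull-back $J(X')\to J(X'_F)$ is surjective on Lie
algebras, because $\mathcal{E}_F$ contains the sheaf (\ref{pushprime}) with
finite colength. It is therefore surjective. Trivialize $L\in J(X')$ over
the inverse images of small open subsets of $\PP^1$. An isomorphism
$F\to F\otimes L$ that respects the framings up to a scalar is then a
collection of units of $\mathcal{E}_F$, glued by the transition functions
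of $L$. This is the same as a trivialization of the pull-back of $L$ to
$X'_F$. So the stabilizer of $F$ is the kernel of $J(X')\to J(X'_F)$, and
the orbit of $F$ is identified with $J(X'_F)$.

By (ii), the complement $\Omega$ of $\Theta'$ in this orbit is open and
dense. The morphism sending $L$ to the matrix of $F\otimes L$ descends to
an injective morphism $\iota:\Omega\to M_P^J$ with image $S_F$. In
characteristic zero $\iota$ is birational onto the closure of its image.
Hence there is an open set $W\subset M_P^J$, meeting $S_F$, such that
$\iota^{-1}(W)\to W$ is a closed embedding. For fixed $L$, the map
$A\mapsto L\cdot A$ is an isomorphism between two open subsets of $M_P^J$,
with inverse given by $L^{-1}$, and it is compatible with translation on
$J(X'_F)$. The translates of $W$ thus have the same property as $W$, and
they cover $S_F$. So $\iota$ is a locally closed embedding. $\Box$

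\medskip
\emph{Remark.} Proposition \ref{vanishing} fails for sheaves that are not
generically invertible. Raynaud \cite{Ra} found, on a smooth curve of genus
two, a semistable bundle of rank four with $\chi=0$ all of whose twists of
degree zero have sections.

\paragraph{Proof of Theorem \ref{components}}
After a conjugation we may assume that $J$ is a companion matrix:
$Je_i=e_{i+1}$ for $i<r$. Let $V$ be the space of polynomials of weight
less than $d(r-1)$. It has dimension $g$. Let $H=\Hilb^g(X_0)$, and let
$U\subset H$ be the open subscheme of those $Z$ for which $V\to\OO_Z$ is
bijective. We shall identify $M_P^J$ with $U$, list the components of $H$,
and then decide which of them meet $U$.

The first step is separation of variables, usually stated as a birational
map \cite{GNR}. We need it as an isomorphism of schemes. The argument is of
Hilbert--Burch type, cf.\ \cite{Os}. For $Z\in H$ with ideal sheaf
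$\mathcal{I}_Z\subset\OO_X$, put $F_Z=\mathcal{I}_Z(\kappa)$, where
$\kappa=d(r-1)-1$.

\begin{proposition}\label{sov}
Let $Z(A)\subset X_0$ be defined by the entries of the last row of the
adjugate matrix $\adj(y-A(x))$. Then $A\mapsto Z(A)$ is an isomorphism of
schemes $M_P^J\to U$, and $F_A\cong F_{Z(A)}$.
\end{proposition}

\noindent\emph{Proof.}
We compare points with values in a commutative $\C$-algebra $T$. Put
$b_i=x^{d(r-i)}y^{i-1}$ for $1\le i\le r$. Every monomial of degree less
than $r$ in $y$ either lies in $V$ or is equal to exactly one $x^ab_i$.
Hence, for any choice of $c_i\in b_i+T\otimes V$,
\begin{equation}\label{decomp}
T[x,y]=(T\otimes V)\oplus\bigoplus_{i=1}^rT[x]\,c_i\oplus P\,T[x,y],
\end{equation}
and the projections onto the summands do not raise the weight. The row
$b=(b_1,\dots,b_r)$ satisfies $b\,(y-Jx^d)=\det(y-Jx^d)\,e_r^t$, so it is
the last row of $\adj(y-Jx^d)$.

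Let $A$ be a $T$-point of $M_P^J$, and let $c$ be the last row of
$\adj(y-A)$. Then $c_i\in b_i+T\otimes V$ and
\begin{equation}\label{eigen}
c\,(y-A)=P\,e_r^t .
\end{equation}
By (\ref{eigen}), the module $I=\sum T[x]c_i+(P)$ is stable under $y$, so
it is an ideal. By (\ref{decomp}) it is a $T$-point of $U$.

Conversely, let $I\ni P$ be an ideal complementary to $T\otimes V$. There
are unique elements $c_i\in I\cap(b_i+T\otimes V)$, and (\ref{decomp})
gives $I=\bigoplus T[x]c_i\oplus(P)$. The polynomial $yc_i-\delta_{ir}P$
lies in $I$, has degree less than $r$ in $y$, and has weight at most $dr$.
So (\ref{eigen}) holds for a unique matrix $A(x)$, whose degree is at most
$d$. Comparing the parts of top weight, we find that its leading
coefficient is $J$.

Now $A$ is the matrix of $y$ on the free $T[x]$-module $I/(P)$. In the
bases $(c_i)$ and $(y^{i-1})$, the determinant of the inclusion
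$I/(P)\to T[x,y]/(P)$ is a monic polynomial in $x$, and so is not a zero
divisor. Hence $y$ has the same characteristic polynomial on both modules,
that is, $\det(y-A)=P$. Multiplying (\ref{eigen}) by $\adj(y-A)$, we see
that $c$ is the last row of $\adj(y-A)$. The two constructions are
therefore mutually inverse.

Finally, by (\ref{eigen}) the assignment $e_i\mapsto c_i$ defines a
homomorphism $F_A\to\OO_X(\kappa)$. On $X_0$ it is injective, with image
the ideal of $Z(A)$. Along $\mm$ it is an isomorphism, since the functions
$c_i/x^{d(r-1)}$ restrict to the basis $1,\eta,\dots,\eta^{r-1}$ of
$\OO_\mm$. $\Box$

\medskip
Let $X_j^\circ$ be the set of points of $X_j\cap\C^2$ at which
$\partial_y(P_1\cdots P_n)\neq0$. Its complement in $X_j$ is finite. At
$p\in X_j^\circ$ the functions $x-x(p)$ and $w=P_j$ are local coordinates
on $\C^2$. A subscheme of $\C^2$ of length $\ell$ supported at $p$ will be
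called \emph{transversal} if $w^{\ell-1}$ is non-zero on it. Equivalently,
its ideal is $(u,w^\ell)$ for some system of local coordinates $(u,w)$. One
can then choose $u$ uniquely in the form
\begin{equation}\label{transversal}
u=x-x(p)-t_1w-\dots-t_{\ell-1}w^{\ell-1}.
\end{equation}
Such a subscheme lies on $X$ if and only if $\ell\le m_j$.

Consider any family $s$ of integers $0\le s_{j1}\le\dots\le s_{jm_j}$ of
total sum $g$, not necessarily satisfying (\ref{landau}). Let
$H_s\subset H$ be the set of disjoint unions of transversal subschemes
with exactly $s_{j,i+1}-s_{ji}$ pieces of length $m_j-i$ on $X_j^\circ$,
for all $j$ and $0\le i<m_j$. Every point of $H$ that is a disjoint union
of transversal subschemes lies in exactly one $H_s$.

The list of components in the next proposition is due to Luan \cite{Lu}.
We include a proof, because our multiplicities differ from the ones stated
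there (see the remark below).

\begin{proposition}\label{hilb}
The irreducible components of $H$ are the closures $\overline{H}_s$. Each
has dimension $g$, and $\overline{H}_s$ has multiplicity $\mu(s)$.
\end{proposition}

\noindent\emph{Proof.}
We use two classical theorems. The scheme $\Hilb^g(\C^2)$ is smooth of
dimension $2g$ \cite{Fo}. The subschemes of $\C^2$ of length $\ell$
supported at a given point form an irreducible variety of dimension
$\ell-1$ \cite{Br}.

Inside $\Hilb^g(\C^2)$, the scheme $H$ is the zero locus of the section $P$
of a vector bundle of rank $g$. So any component $C$ of $H$ has dimension
at least $g$. Suppose that a general $Z\in C$ is supported at $q$ points.
The cycles of the members of $C$ form a family of dimension at most $q$.
The subschemes of $\C^2$ having the same cycle as $Z$ form an irreducible
variety $B$ of dimension $g-q$. It follows that $\dim C=g$, that the cycles
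form a family of dimension exactly $q$, and that $B\subset C$. In
particular a general $Z$ is supported on $\bigcup X_j^\circ$. The unions of
transversal subschemes are open and non-empty in $B$, hence dense. So
$C\subset\bigcup\overline{H}_s$.

By (\ref{transversal}), the set $H_s$ is the injective image of a dense
open subset of the product of symmetric powers in Theorem
\ref{components}(ii). It is therefore irreducible of dimension $g$. The
$H_s$ are disjoint, so their closures are the distinct components of $H$.

The analytic germ of $H$ at $Z\in H_s$ is the product of the germs of the
Hilbert schemes of $X_0$ at the pieces of $Z$. Consider a piece with ideal
$(u,w^\ell)$, at a point where $X$ has the equation $w^m=0$. The nearby
subschemes of the plane have ideals $(u-f(w),h(w))$, where $\deg f<\ell$
and $h$ is monic of degree $\ell$. The coefficients of $f$ and $h$ are
coordinates on $\Hilb^\ell(\C^2)$. The subscheme lies on $X$ if and only if
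$h$ divides $w^m$. The germ is thus the product of $(\C^\ell,0)$ with the
scheme of factorizations $w^m=h\tilde h$. This last scheme is the fibre
over $w^m$ of the multiplication map of monic polynomials
\[
\C^\ell\times\C^{m-\ell}\to\C^m,\qquad(h,\tilde h)\mapsto h\tilde h .
\]
The map is finite and flat, and its degree is $\binom m\ell$, as one sees
at a polynomial with distinct roots. So the fibre is a single point of
length $\binom m\ell$. The product of these numbers over the pieces of $Z$
is $\mu(s)$. $\Box$

\medskip
\emph{Remark.} The arXiv version of \cite{Lu} has $m-\ell+1$ in place of
$\binom m\ell$. The first disagreement is at $m=3$, $\ell=2$. There the
remainder of $w^3$ modulo $w^2+\alpha w+\beta$ is
$(\alpha^2-\beta)w+\alpha\beta$. The local ring of the fibre is
$\C[\alpha]/(\alpha^3)$, of length $3$.

\begin{proposition}\label{meet}
The component $\overline{H}_s$ meets $U$ if and only if $s$ is a score
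sequence.
\end{proposition}

\noindent\emph{Proof.}
Let $Z\in H_s$, let $Q=\prod P_j^{l_j}$ have degree $\rho$ in $y$, and let
$Y$ be the curve $Q=0$. The subsheaf of $\OO_X(\kappa)$ killed by $Q$
consists of the multiples of $P/Q$, and is isomorphic to
$\OO_Y(d(\rho-1)-1)$. By (\ref{push}) for $Y$, its Euler characteristic is
$d\binom\rho2$. Its quotient by $F_Z^Q$ is $(P/Q)\OO_Z$. A piece of length
$m_j-i$ on $X_j^\circ$ contributes $\max(l_j-i,0)$ to the dimension of this
quotient. Summing over the pieces, we get
\begin{equation}\label{chi}
\chi(F_Z^Q)=d\binom\rho2-\sum_j\sum_{i=1}^{l_j}s_{ji}.
\end{equation}
In particular $\chi(F_Z)=0$. The sheaf $F_Z$ is invertible near $\mm$ and
$J$ is regular, so $F_Z$ admits a framing. By (\ref{chi}), it is semistable
if and only if $s$ is a score sequence.

If $\overline{H}_s$ meets $U$, then so does $H_s$. For $Z\in H_s\cap U$ the
sheaf $F_Z$ has no sections, by Proposition \ref{sov}. It is then
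semistable, and $s$ is a score sequence.

Conversely, let $s$ be a score sequence and $Z\in H_s$. By Theorem
\ref{strata} there are $A\in M_P^J$ and $L\in J(X)$ with
$F_A\cong F_Z\otimes L$. We claim that, for a general invertible matrix
$\gamma\in\C[J]$, the subscheme $Z'=Z(\gamma A\gamma^{-1})$ is a disjoint
union of transversal subschemes. Granting this, $Z'$ lies in $U$ and in
some $H_{s'}$. Since $F_{Z'}\cong F_Z\otimes L$, the numbers (\ref{chi})
are the same for $Z$ and $Z'$. They determine the sequence, so $s'=s$, and
the proposition follows.

To prove the claim, note that on $X_0$ the sheaf $F_A$ is the cokernel of
$y-A$. A homomorphism $F_A\to\OO_{X_0}$ is thus given by a row $\varphi$ of
polynomials such that $\varphi\,(y-A)=P\psi$ for some row $\psi$. This
means that $\varphi=\psi\adj(y-A)$. Hence the homomorphisms
\[
\varphi_v=v\adj(y-A),\qquad v\text{ a constant row},
\]
generate the sheaf $\mathcal{H}om(F_A,\OO_{X_0})$. The ideal of $Z'$ is the
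image of $\varphi_v$ for $v=e_r^t\gamma$. The map
$\gamma\mapsto e_r^t\gamma$ is a linear isomorphism from $\C[J]$ onto the
space of rows, so $v$ is general. There are three kinds of points.

(a) At the finitely many points of $X_0$ outside $\bigcup X_j^\circ$, the
sheaf $F_A$ is invertible. A general $\varphi_v$ is an isomorphism there.

(b) Let $p\in X_j^\circ$ support a piece of $Z$ of length $\ell<m=m_j$.
There are finitely many such points. The stalk of $F_A$ at $p$ is
isomorphic to the ideal $I=(u,w^\ell)$ of
$\OO_{X,p}=\OO_{\C^2,p}/(w^m)$. Let $\varphi:I\to\OO_{X,p}$ be a
homomorphism. Then $\varphi(w^\ell)$ is killed by $w^{m-\ell}$, so it is
equal to $\alpha w^\ell$ for some $\alpha$. It follows that
$\varphi(u)-\alpha u$ is killed by $w^\ell$. Thus
\begin{equation}\label{local}
\varphi(w^\ell)=\alpha w^\ell,\qquad
\varphi(u)=\alpha u+\beta w^{m-\ell}.
\end{equation}
As $\ell<m$, the number $\alpha(p)$ depends only on $\varphi$. It defines
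an $\OO_{X,p}$-linear map $\Hom(I,\OO_{X,p})\to\C$, which takes the value
$1$ on the inclusion. So $\alpha(p)\ne0$ for a general $\varphi_v$. The
image of $\varphi_v$ at $p$ is then $(\alpha u+\beta w^{m-\ell},w^\ell)$,
which is transversal.

(c) On the rest of $X_j^\circ$ the sheaf $F_A$ is invertible. The
$\varphi_v$ cut out a linear system without base points on this smooth
curve. By Bertini's theorem a general $\varphi_v$ has only simple zeros on
it. At such a zero the ideal of $Z'$ is $(u,w^{m_j})$ for some local
coordinates $(u,w)$, and is transversal.

This proves the claim. $\Box$

\medskip
We can now finish the proof of the theorem. The scheme $M_P^J$ is defined
by $dr(r+1)/2$ equations in a space of dimension $dr^2$, and the difference
of these numbers is $g$. Propositions \ref{sov}, \ref{hilb} and \ref{meet},
with formula (\ref{chi}), give (i) and (ii), except that we must show that
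a score sequence exists.

List the irreducible factors of $P$, with repetitions, in any order, and
let $\rho_1,\rho_2,\dots$ be their degrees in $y$. Give the factor in
position $a$ the score
\begin{equation}\label{transitive}
d\binom{\rho_a}2+d\rho_a(\rho_1+\dots+\rho_{a-1}).
\end{equation}
The scores in a set $K$ of positions add up to at least
\[
d\sum_{a\in K}\binom{\rho_a}{2}+d\sum_{a,b\in K,\ b<a}\rho_a\rho_b
=d\binom{\sum_{a\in K}\rho_a}{2},
\]
with equality when $K$ is the set of all positions. So (\ref{transitive})
defines a score sequence.

It remains to prove (iii). If $F_A$ is invertible, then $Z=Z(A)$ is a
Cartier divisor. The tangent space $\Hom(\mathcal{I}_Z,\OO_Z)$ then has
dimension $g$, and $A$ is a smooth point. If $F_A$ is not invertible, then
$A(x_0)$ is not regular for some $x_0\in\C$, so $\adj(y-A)$ vanishes at
some point $(x_0,y_0)$. The differential of the characteristic polynomial,
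\[
\dot A\mapsto-\operatorname{tr}\big(\adj(y-A)\,\dot A\big),
\]
takes its values among the polynomials that vanish at $(x_0,y_0)$. Its rank
is less than the number of equations, so $A$ is a singular point.

By Theorem \ref{strata}, the smooth locus is thus the disjoint union of
the $S_F$ with $F$ invertible and semistable. Each of them is isomorphic to
a dense open subset of $J(X')$. Being locally closed of dimension $g$, it
is open in the smooth locus. So these $S_F$ are the connected components of
the smooth locus, and they correspond to the $C_s$ with $\mu(s)=1$. By
(\ref{mult}), this condition means that $s_{j1}=\dots=s_{jm_j}$ for all
$j$. $\Box$

\begin{corollary}
Let $J$ be regular. The scheme $M_P^J$ is reduced if and only if $P$ is
square-free. It is reduced and irreducible if and only if $P$ is
irreducible.
\end{corollary}

Indeed, a complete intersection is reduced if and only if all its
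multiplicities are $1$. This holds when every $m_j=1$. Otherwise it fails
for the sequence (\ref{transitive}), in which equal factors receive
different scores. If $P$ is irreducible, there is only one score sequence.
If $P$ is square-free and reducible, placing $P_1$ first or last in
(\ref{transitive}) gives two different ones.

\section{Integrable systems}\label{integrable}

Denote by $Y_a^{(k)}$ the vector field (\ref{lax}). Its Hamiltonian
structure, and its linearization for smooth spectral curves, are explained
in \cite{B90,Gav,RS}. The classical computation carries over to every
piece $S_F$.

\begin{proposition}\label{flows}
Under the hypothesis of Theorem \ref{strata}, the fields $Y_a^{(k)}$ are
tangent to each $S_F$. They are the restrictions of translation invariant
fields on $J(X'_F)$, and they span the tangent space of $S_F$ at every
point.
\end{proposition}

\noindent\emph{Proof.}
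Let $\epsilon^2=0$. Let $L_\epsilon$ be the deformation of $\OO_{X'}$ which
is generated by $1$ away from the fibre $x=a$, and by
$1+\epsilon y^k/(x-a)$ near that fibre. Call its class
$\xi_{k,a}\in H^1(\OO_{X'})$, and put
\[
\Phi=1+\epsilon\,\frac{A^k(a)}{x-a}.
\]
The matrix $\big(1-\epsilon A^k(x)/(x-a)\big)\Phi$ has no pole at $a$, and
$\Phi(\infty)=1$. So the columns of $\Phi$ form the basis of sections of
$F_A(1)\otimes L_\epsilon$ that is determined by the framing. Hence
\[
L_\epsilon\cdot A=\Phi^{-1}A\Phi=A-\epsilon\,Y_a^{(k)}(A),
\]
and $Y_a^{(k)}$ is the infinitesimal action of $-\xi_{k,a}$.

By (\ref{pushprime}), $H^1(\OO_{X'})$ is the sum of the spaces
$H^1(\PP^1,\OO(-kd-1))$ for $1\le k<r$. The $k$-th of them is dual to the
space of polynomials of degree less than $kd$, and $\xi_{k,a}$ is
evaluation at $a$. So the $\xi_{k,a}$ span $H^1(\OO_{X'})$, which maps onto
the Lie algebra of $J(X'_F)$. $\Box$

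\begin{corollary}
Let $J$ be regular. At a general point of $C_s$, the fields $Y_a^{(k)}$
span a subspace of the tangent space of $C_s$ of codimension
\[
\sum_{j}\sum_{i=1}^{m_j-1}\min(i,m_j-i)\,(s_{j,i+1}-s_{ji}).
\]
In particular, the flows have an open orbit in $C_s$ if and only if $C_s$
has multiplicity one.
\end{corollary}

\noindent\emph{Proof.}
Let $F=F_A$ with $Z(A)\in H_s$. A global endomorphism of $F$ is a constant
matrix, so $H^0(\mathcal{E}_F)=\C$. Hence $g-\dim J(X'_F)$ is the length of
$\mathcal{E}nd(F)/\OO_X$. Consider a piece of $Z(A)$ with ideal
$I=(u,w^\ell)$. As $u$ is not a zero divisor, (\ref{local}) shows that
$\varphi\mapsto\varphi(u)$ identifies $\Hom(I,\OO_{X,p})$ with
$(u,w^{m-\ell})$. It identifies $\Hom(I,I)$ with
$(u,w^{\max(\ell,m-\ell)})$, and $\OO_{X,p}$ with $(u)$. The piece
therefore contributes $\min(\ell,m-\ell)$ to the length. $\Box$

\medskip
We turn to the phase space of \cite{B90} before reduction, in which the
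leading coefficient is free. For a spectral polynomial $P$, let $M_P$ be
the scheme of all matrix polynomials of degree at most $d$ with
characteristic polynomial $P$. Let $J$ be the companion matrix determined
by the part of top weight of $P$.

\begin{theorem}\label{free}
For every spectral polynomial $P$, the scheme $M_P$ is a complete
intersection of dimension $(d+2)\binom r2$. Its irreducible components
correspond one-to-one to the score sequences $s$ of $P$. They are the
closures of the sets $\GL_r\cdot C_s$, and have multiplicities $\mu(s)$.
\end{theorem}

\noindent\emph{Proof.}
Let $M_P^{reg}$ be the open subscheme where the leading coefficient $A_d$
is regular. The characteristic polynomial map is smooth at regular
matrices, and those with a given characteristic polynomial are conjugate.
So $A\mapsto A_d$ makes $M_P^{reg}$ a homogeneous fibre bundle over the
conjugacy class of $J$, with fibre $M_P^J$ and connected structure group
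$\C[J]^*$. By Theorem \ref{components}, it has the stated components and
multiplicities, and its dimension is $g+r^2-r=(d+2)\binom r2$. This number
is also the number of unknowns minus the number of equations of $M_P$.
Hence every component of $M_P$ has at least this dimension, and it only
remains to show that $M_P^{reg}$ is dense.

Let $N$ be the closed cone of matrix polynomials that are non-regular at
every $x$. We first show that
\begin{equation}\label{bound}
\dim(N\cap M_P)<(d+2)\binom r2
\end{equation}
(compare the estimate for twisted nilpotent cones in \cite{CL}). The local
fibre dimension of the characteristic polynomial map on $N$ is upper
semicontinuous, and is the same at $A$ and at $tA$ for $t\neq0$. Letting
$t\to0$, we see that it suffices to treat $P=y^r$.

So let $A\in N$ be nilpotent. For general $x$, the kernels of the powers of
$A(x)$ form a flag with steps of dimensions $n_1,n_2,\dots$, not all equal
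to $1$. Let $\mathcal{B}$ be the variety of flags of this type. Its
dimension is
\[
\delta=\tfrac12\Big(r^2-\sum n_i^2\Big)<\binom r2 .
\]
The kernels extend to a morphism $f:\PP^1\to\mathcal{B}$. Recall that
$T^*\mathcal{B}$ consists of the pairs formed by a flag and a matrix that
maps each member of the flag into the preceding one. Thus $(f,A)$ is a
section of the smooth fibration over $\PP^1$ whose total space is that of
the bundle $\OO(d)\boxtimes T^*\mathcal{B}$ on $\PP^1\times\mathcal{B}$.

The normal bundle $\mathcal{N}$ of this section is an extension of
$f^*T\mathcal{B}$ by $f^*T^*\mathcal{B}\otimes\OO(d)$. It has rank
$2\delta$ and degree $d\delta$. For general $x$, the conjugacy class of
$A(x)$ has dimension $r^2-\sum n_i^2=2\delta$, so the orbit of
$(f(x),A(x))$ is open in $T^*\mathcal{B}$. The sections of $\mathcal{N}$
that come from $\mathfrak{gl}_r$ therefore generate it at a general point.
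Hence $H^1(\mathcal{N})=0$ and $h^0(\mathcal{N})=(d+2)\delta$. The scheme
of sections thus has dimension at most $(d+2)\delta$ at $(f,A)$. It has
countably many components, and there are finitely many types of flags. This
proves (\ref{bound}).

By (\ref{bound}), any component $C$ of $M_P$ contains a matrix that is
regular at some $a\in\C$. The linear substitution
$\tilde A(x)=x^dA(a+1/x)$ maps $M_P$ isomorphically onto some
$M_{\tilde P}$. It maps $C$ onto a component $\tilde C$ that meets
$M^{reg}_{\tilde P}$. A general $\tilde A\in\tilde C$ is conjugate to a
matrix whose subscheme $Z$ is a general point of some $H_{\tilde s}$. This
subscheme avoids the line $x=0$, so $\tilde A(0)$ is regular. But
$\tilde A(0)=A_d$, so $C$ meets $M_P^{reg}$. $\Box$

\section{Examples}\label{examples}

Let first $r=2$, let $J$ be regular, and let $P=y^2-f(x)$. For $d=2$ this
includes the fibres of the Lagrange top studied in \cite{Gav}. If $f$ is
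not a square, then $M_P^J$ is reduced and irreducible. If $f$ is a non-zero
square, it has $d+1$ components, all reduced. If $f=0$, the score sequences
are $(i,d-i)$ with $0\le i\le d/2$, and the multiplicities are $2^{d-2i}$.

The last case can be checked against B\'ezout's theorem. The component of
$M_{y^2}$ with score sequence $(i,d-i)$ consists of the matrices
\[
h\begin{pmatrix}pq&-p^2\\ q^2&-pq\end{pmatrix},
\qquad \deg p,\ \deg q\le i,\quad\deg h\le d-2i .
\]
It is the cone over a birational image of $\PP^{d-2i}\times\PP^{2i+1}$
under forms of bidegree $(1,2)$, so its degree is
$2^{2i+1}\binom{d+1}{2i+1}$. In the space of traceless matrices, $M_{y^2}$
is cut out by $2d+1$ quadrics, and indeed
\[
\sum_i2^{d-2i}\cdot2^{2i+1}\binom{d+1}{2i+1}=2^{2d+1}.
\]

\paragraph{The nilpotent bicone}
Take $d=1$ and $P=y^r$. Then $M_P$ is the scheme of pairs $(A_1,A_0)$ all
of whose linear combinations are nilpotent, that is, the nilpotent bicone
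of $\mathfrak{sl}_r$. Charbonnel and Moreau \cite{CM} proved, for every
reductive Lie algebra that is not commutative, that the bicone is a
non-reduced complete intersection. They also gave a lower bound for the
number of its components. Theorem \ref{free} yields the exact answer in
type $A$.

\begin{corollary}
The irreducible components of the nilpotent bicone of $\mathfrak{sl}_r$
correspond one-to-one to the score sequences $s_1\le\dots\le s_r$ of
tournaments with $r$ players. The component attached to $s$ has
multiplicity $\prod_{i=1}^{r-1}\binom ri^{s_{i+1}-s_i}$. There is exactly
one component of multiplicity one if $r$ is odd, and none if $r$ is even.
\end{corollary}

For $r=2,\dots,7$ there are thus $1,2,4,9,22,59$ components. For $r=4$ the
sequences are $(0,1,2,3)$, $(0,2,2,2)$, $(1,1,1,3)$ and $(1,1,2,2)$, with
multiplicities $96$, $16$, $16$ and $6$.

\paragraph{The fibres of Mishchenko--Fomenko systems}
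Let $d=1$ and let $J\in\mathfrak{sl}_r$ be regular. The coefficients of
$\det(y-Jx-A_0)$, as functions of $A_0\in\mathfrak{sl}_r$, form the
Mishchenko--Fomenko system of $J$. Its fibres are the schemes $M_P^J$ for
which $P$ has no term in $y^{r-1}$. Theorem \ref{components} therefore
classifies the components of all of them.

The zero fibre corresponds to $P=\prod(y-\lambda_jx)^{m_j}$, where the
$\lambda_j$ are the eigenvalues of $J$ and the $m_j$ are the sizes of its
Jordan blocks. Crooks and R\"oser \cite{CR} call a component \emph{exotic}
if it lies in no proper parabolic subalgebra containing $J$.

\begin{corollary}
The components of the zero fibre correspond one-to-one to the orbits of
$\mathfrak{S}_{m_1}\times\dots\times\mathfrak{S}_{m_n}$ on the set of score
vectors of tournaments with $r$ labelled players. If $J$ is semisimple,
their number is the number of forests on $r$ labelled vertices. In any
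fibre, $C_s$ is exotic if and only if (\ref{landau}) is strict for every
$(l_j)$ other than $(0,\dots,0)$ and $(m_1,\dots,m_n)$.
\end{corollary}

\noindent\emph{Proof.}
By Landau's theorem \cite{La}, the score vectors are the integer vectors of
sum $\binom r2$ in which any $l$ entries add up to at least $\binom l2$.
Each orbit has one representative that is non-decreasing on every block,
and for this representative the conditions reduce to (\ref{landau}). Score
vectors and labelled forests are equal in number \cite{KW}.

For the last assertion, let $A\in C_s$ be general. By (\ref{label}),
equality in (\ref{landau}) means that $\chi(F_A^Q)=0$. As $F_A^Q$ has no
sections, $\pi_*F_A^Q$ is then a subbundle $\OO(-1)^\rho$ of $\OO(-1)^r$.
This is a constant subspace of $\C^r$, invariant under $J$ and $A_0$. The
regular matrix $J$ has only finitely many invariant subspaces, so one of
them is invariant under all of $C_s$. Conversely, a constant invariant
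subspace defines a subsheaf $E\subset F_A$ with $\chi(E)=0$, such that
$F_A/E$ has no non-zero subsheaf of finite support. As in the proof of
Proposition \ref{vanishing}, it follows that $E=F_A^Q$ for some $Q$. The
subspace is proper and non-zero exactly when $Q\neq1,P$. $\Box$

\medskip
For $\mathfrak{sl}_3$ the zero fibre has $7$, $4$ or $2$ components,
according as $J$ has three, two or one distinct eigenvalues. In each case
exactly one component is exotic, namely the one with scores $(1,1,1)$. The
existence of an exotic component in this case was shown in \cite{CR}.

\end{document}
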